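\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\paa}{\partial}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Ree}{Re}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{notations}[lemma]{Notations}
\numberwithin{equation}{section}

\title[Cross products and Thom-Sebastiani formulas]
{Cross products and the Thom-Sebastiani formula for TEZP-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balnojan and Hertling established a Thom-Sebastiani formula for the
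TEZP-structures of isolated hypersurface singularities, and with it
a corrected formula for Steenbrink's Hodge filtration.
We give a short proof of both which assumes no earlier theorem on
sums of singularities. The Milnor lattice is written as a local
homology group, so that the Thom-Sebastiani map is simply the cross
product. It respects the Seifert forms by graded commutativity, and
unimodularity then forces it to be bijective. The Brieskorn lattices
are matched by Fubini's theorem and Nakayama's lemma.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s1}

\noindent
This note concerns the sum $h=f+g$ of two isolated hypersurface
singularities $f(x_0,\dots,x_m)$ and $g(y_0,\dots,y_n)$ in separate
variables. The Milnor lattice of a singularity, its Seifert form and
the Fourier-Laplace transform of its Brieskorn lattice make up its
TEZP-structure. The main result of Balnojan and Hertling
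\cite[theorem 6.4 and corollary 6.5]{BH17} is the formula
\begin{equation}\label{1.1}
TEZP(f+g)\cong TEZP(f)\otimes TEZP(g),
\end{equation}
together with a consequence for Steenbrink's Hodge filtration
$F^\bullet_{St}$: the formula for $F^\bullet_{St}(f+g)$ in
\cite{SS85} holds after a twist by an automorphism $G$ which is
built from the Gamma function.

Their proof starts from the join theorem of Sebastiani and Thom
\cite{ST71} and from Deligne's formula for the Seifert form.
It reads off from the join a convolution formula for periods and
takes its Laplace transform. For the Brieskorn lattices it also
refers to \cite[lemma (8.7)]{SS85}. None of these four ingredients is
assumed here. Section \ref{s2} lists the facts which we use; each of
them is classical and concerns a single function.
The proof has three steps.

Step 1 (section \ref{s3}) is topological. For a convex open sector
$\Sigma\subset\C^*$, the Milnor lattice of $f$ is the local homology
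at $0$ of the set $Y_\Sigma(f)=\{0\}\cup f^{-1}(\Sigma)$.
The evident inclusion
\begin{equation}\label{1.2}
Y_\Sigma(f)\times Y_\Sigma(g)\subset Y_\Sigma(f+g)
\end{equation}
gives a map $Ml(f)\otimes Ml(g)\to Ml(f+g)$. The Seifert form is
itself a cross product, so this map is an isometry. An isometry
between unimodular lattices of equal rank is bijective
(theorem \ref{t3.3}).

Step 2 (section \ref{s4}) describes the transformed Brieskorn lattice
of one singularity by generators and by oscillating integrals.

Step 3 (section \ref{s5}) applies Fubini's theorem to these integrals.
This gives \eqref{1.1} (theorem \ref{t5.1}), and passing to leading
terms gives the formula for the Hodge filtration
(corollary \ref{t5.2}).

The main simplification lies in step 1. The proofs known to us first
show that some map is a homotopy equivalence or a quasi-isomorphism,
by deforming subsets of a product of Milnor balls. Here the Seifert
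form comes first, and a determinant replaces that deformation.
We have not seen this argument elsewhere. The use of oscillating
integrals in steps 2 and 3 is due to Malgrange, Varchenko and Pham
\cite{Ma74}\cite{Va81}\cite{Ph85}. The remarks \ref{t5.3} give
more detailed credits.

\section{Isolated hypersurface singularities}\label{s2}

\noindent
This section fixes the data of a singularity, with the conventions
of \cite{AGV88} and \cite{BH17}, and states the results which are
quoted without proof.

\begin{notations}\label{t2.1}
$f:(\C^{m+1},0)\to(\C,0)$, $m\geq 0$, is a holomorphic germ with an
isolated critical point, $J(f)\subset\OO_{\C^{m+1},0}$ is its Jacobi
ideal, and $\mu(f):=\dim\OO_{\C^{m+1},0}/J(f)$. A {\it Milnor ball}
$B$ is a sufficiently small closed ball around $0$. We put $S:=\paa B$
and $X_\tau:=B\cap f^{-1}(\tau)$ for small $\tau\neq 0$. Homology is
singular homology over $\Z$. Flat transport through the angle
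$\theta$ is called $\gamma_\theta$.
\end{notations}

\begin{theorem}\label{t2.2}
\cite{Mi68}\cite[I.2]{AGV88}
(a) For every Milnor ball, $f^{-1}(0)$ is transversal to $S$, and
$f/|f|:S-f^{-1}(0)\to S^1$ is a smooth fibre bundle. Its fibres are
called {\rm pages}. The $X_\tau$ also form a fibre bundle. A flow in
$B-f^{-1}(0)$ which preserves $\arg f$ moves $X_\tau$ onto a
deformation retract of the page over $\tau/|\tau|$.

(b) The groups $\widetilde H_m(X_\tau)$ are free of rank $\mu(f)$.
They form the flat {\rm homology bundle}, whose fibre over $\tau>0$
is the {\rm Milnor lattice} $Ml(f)$.

(c) The {\rm Seifert form} $L(u,v):=\lk(u,\gamma_\pi v)$ on $Ml(f)$ is
unimodular. Here $u$ and $\gamma_\pi v$ lie in opposite pages, and
their linking number in $S$ is $(-1)^{m+1}$ times the intersection
number of chains in $B$ which they bound.
\end{theorem}

Put $L^{hnor}:=(-1)^{(m+1)(m+2)/2}L$. The isomorphism
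$u\mapsto L^{hnor}(u,\cdot)$ carries it to a flat form $L^{nor}$ on
the dual bundle, the {\it cohomology bundle}. We extend both bundles
flatly to $\C^*$. For $A$ over $z$ and $A'$ over $-z$ put
\begin{equation}\label{2.1}
P(A,A'):=(2\pi i)^{-(m+1)}\cdot L^{nor}(A,\gamma_{-\pi}A').
\end{equation}

Let $H^\infty\supset H^\infty_\Z$ be the space of multivalued flat
sections of the complex cohomology bundle. Its monodromy is
quasiunipotent. Let $H^\infty_\lambda$ be the generalized eigenspaces
and $N$ the logarithm of the unipotent part. The
{\it elementary sections}
\[
es(A,\alpha)(\tau):=\tau^{\alpha-\frac{N}{2\pi i}}A,
\qquad A\in H^\infty_{e^{-2\pi i\alpha}},
\]
with a fixed $\alpha\in\R$ form a space $C^\alpha$. The germs of
sections of moderate growth are the convergent series of elementary
sections with exponents bounded below. They form $V^{mod}$. The series
with exponents $\geq\alpha$, respectively $>\alpha$, form $V^\alpha$,
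respectively $V^{>\alpha}$. A hat indicates formal series.
For a submodule $K\subset V^{mod}$, the space
$\Gr_V^\alpha K\subset C^\alpha$ consists of the terms of exponent
$\alpha$ of the elements of $K\cap V^\alpha$. Integration from $0$ is
denoted by $\paa_\tau^{-1}:V^{>-1}\to V^{>0}$.

A holomorphic $(m+1)$-form $\omega$ gives a section $s[\omega]$ of
the cohomology bundle by
$\langle s[\omega],u\rangle(\tau)=\int_{u(\tau)}\omega/df$, where $u$
is a flat family of cycles. The germs of these sections form the
{\it Brieskorn lattice} $H_0''(f)$.

\begin{theorem}\label{t2.3}
(a) \cite{Br70}\cite{Ma74}
$H_0''(f)$ is a $\C\{\tau\}$-submodule of $V^{>-1}$ of rank $\mu(f)$.
So it contains $V^R$ for some integer $R\geq 0$.

(b) \cite{Br70}\cite{Ma74}
If $\eta$ is a holomorphic $m$-form near $B$, then for all $t>0$ in the
base of the bundle $(X_\tau)$
\[
\int_{u(t)}\eta=\int_0^t\langle s[d\eta],u\rangle(\tau)\,d\tau .
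\]
In other words, $s[df\wedge\eta]=\paa_\tau^{-1}s[d\eta]$. In particular
$\paa_\tau^{-1}H_0''(f)\subset H_0''(f)$.

(c) \cite{SS85}\cite{SaM82}
Steenbrink's Hodge filtration satisfies $F^{m+1}_{St}=0$ and, for
$p\leq m$ and $0<\alpha\leq 1$,
\[
\Gr_V^{m-p+\alpha-1}H_0''(f)=\paa_\tau^{-(m-p)}\,
es(F^p_{St}H^\infty_{e^{-2\pi i\alpha}},\alpha-1).
\]
\end{theorem}

\section{Milnor lattices as local homology groups}\label{s3}

\noindent
Here the Milnor lattice and the Seifert form are expressed in local
homology. Their Thom-Sebastiani formulas then follow from the formal
properties of the cross product.

\begin{definition}\label{t3.1}
A {\it sector} is an open sector $\Sigma\subset\C^*$ with vertex $0$
and angle at most $\pi$. Put
\[
Y_\Sigma(f):=\{0\}\cup f^{-1}(\Sigma),\qquad
\Lambda_\Sigma(f):=H_{m+1}\bigl(Y_\Sigma(f),Y_\Sigma(f)-\{0\}\bigr).
\]
By excision, $\Lambda_\Sigma(f)$ depends only on the germ of $f$.
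\end{definition}

The sets $Y_\Sigma(f)$ and $Y_{-\Sigma}(f)$ meet only in $0$. Hence the
map $D_f(x,x'):=x-x'$ vanishes on their product only at $(0,0)$.
For $u\in\Lambda_\Sigma(f)$ and $v\in\Lambda_{-\Sigma}(f)$ we can
therefore define
\begin{equation}\label{3.1}
\ell_f(u,v):=(D_f)_*(u\times v)\in
H_{2m+2}(\C^{m+1},\C^{m+1}-\{0\})=\Z .
\end{equation}

\begin{lemma}\label{t3.2}
(a) The boundary map identifies $\Lambda_\Sigma(f)$ with
$\widetilde H_m(B\cap f^{-1}(\Sigma))$, and thereby with the group of
flat sections of the homology bundle over $\Sigma$. An inclusion of
sectors induces the restriction of sections.

(b) $L(u,v)=\ell_f(u,\gamma_\pi v)$ for $u,v\in\Lambda_\Sigma(f)$.
\end{lemma}

{\bf Proof:}
(a) Apply theorem \ref{t2.2} (a) to all spheres in $B$ around $0$.
It shows that $(|x|,f)$ is a submersion along
$B\cap f^{-1}(0)-\{0\}$ and that $(|x|,\arg f)$ is a submersion on
$B-f^{-1}(0)$. A partition of unity yields a vector field $\xi$ on
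$B-\{0\}$ with $\xi(|x|)=1$, with $\xi(f)=0$ on $f^{-1}(0)$, and with
$\xi(\arg f)=0$ elsewhere. Its flow identifies $B$ with the cone over
$S$, and $B\cap Y_\Sigma(f)$ with the cone over $S\cap f^{-1}(\Sigma)$.

So $B\cap Y_\Sigma(f)$ is contractible, which gives the first
identification. Moreover $B\cap f^{-1}(\Sigma)$ deformation retracts to
$S\cap f^{-1}(\Sigma)$, a bundle of pages over an arc. Thus each of these
pages is included in $B\cap f^{-1}(\Sigma)$ by a homotopy equivalence.
By theorem \ref{t2.2} (a), so is each $X_\tau$ with $\tau\in\Sigma$.
A flat family of cycles over $\Sigma$ has a constant class in
$B\cap f^{-1}(\Sigma)$, and the claims follow.

(b) The classes $u$ and $\gamma_\pi v$ are represented by the cones
over the corresponding cycles in opposite pages. The intersection
number of two such $(m+1)$-chains is $(-1)^{m+1}$ times the number
\eqref{3.1}; this is its homological definition \cite[VII.4]{Do72}.
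Compare with theorem \ref{t2.2} (c).
\hfill$\Box$

\bigskip
As a check of the signs, take $f=\sum x_j^2$ and $u=[\R^{m+1}]$.
Then $\gamma_\pi u=[i\R^{m+1}]$, and $L(u,u)$ is the degree
$(-1)^{(m+1)(m+2)/2}$ of $(x,x')\mapsto x-ix'$. So $L^{hnor}(u,u)=1$.

Now let $g:(\C^{n+1},0)\to(\C,0)$ be a second singularity and
$h(x,y):=f(x)+g(y)$. The ideal $J(h)$ is generated by $J(f)$ and
$J(g)$, and each of these two contains a power of the respective
maximal ideal. Therefore
\begin{equation}\label{3.2}
\OO_{\C^{m+n+2},0}/J(h)=\OO_{\C^{m+1},0}/J(f)\otimes\OO_{\C^{n+1},0}/J(g),
\end{equation}
and $\mu(h)=\mu(f)\mu(g)$. The inclusion \eqref{1.2} holds because
$\Sigma+\Sigma\subset\Sigma$. It defines
\begin{equation}\label{3.3}
\Psi:\Lambda_\Sigma(f)\otimes\Lambda_\Sigma(g)\to\Lambda_\Sigma(h),
\qquad u\otimes u'\mapsto u\times u'.
\end{equation}

\begin{theorem}\label{t3.3}
The maps $\Psi$ form an isomorphism from the tensor product of the
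homology bundles of $f$ and $g$ to the homology bundle of $h$.
It is flat, it is defined over $\Z$, and it identifies
$L^{hnor}(f)\otimes L^{hnor}(g)$ with $L^{hnor}(h)$.
\end{theorem}

{\bf Proof:}
$\Psi$ commutes with inclusions of sectors. By lemma \ref{t3.2} (a)
it is a morphism of local systems. In particular, it commutes with
$\gamma_\pi$ and with the monodromy.

The map $D_h$ is $D_f\times D_g$, preceded by the exchange of the two
middle factors. The cross product is natural, associative and graded
commutative, and it multiplies the complex orientations. Hence
\[
\ell_h(u\times u',v\times v')
=(-1)^{(m+1)(n+1)}\,\ell_f(u,v)\,\ell_g(u',v').
\]
By lemma \ref{t3.2} (b), $\Psi$ pulls $L(h)$ back to
$(-1)^{(m+1)(n+1)}L(f)\otimes L(g)$. The normalizing signs absorb this
factor, as
$\binom{m+n+3}{2}=\binom{m+2}{2}+\binom{n+2}{2}+(m+1)(n+1)$.

Choose $\Z$-bases. By \eqref{3.2}, $\Psi$ has a square integer matrix
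$E$, and
\[
(\det E)^2\cdot\det L(h)=\pm\det\bigl(L(f)\otimes L(g)\bigr)=\pm 1 .
\]
So $\det E=\pm 1$.
\hfill$\Box$

\section{Fourier-Laplace transformation and oscillating integrals}
\label{s4}

\noindent
We return to one singularity $f$. Lemma \ref{t4.2} gives generators
and leading terms of its transformed Brieskorn lattice.
Lemma \ref{t4.3} expresses the generators by integrals over chains.

For $\alpha>0$ let $G^{(\alpha)}:=\Gamma(\alpha-\frac{N}{2\pi i})$, an
automorphism of $H^\infty_{e^{-2\pi i\alpha}}$, and put
$G:=\bigoplus_{0<\alpha\leq 1}G^{(\alpha)}$ \cite{He03}\cite{BH17}.
Substitute $s=\alpha-\frac{N}{2\pi i}$ in Euler's formula
$\int_0^{\infty\cdot z}e^{-\tau/z}\tau^{s-1}d\tau=\Gamma(s)z^s$,
that is, take Taylor expansions at $s=\alpha$. This gives
\begin{equation}\label{4.1}
\begin{split}
FL(es(A,\alpha-1))(z)&:=\int_0^{\infty\cdot z}e^{-\tau/z}\,
es(A,\alpha-1)(\tau)\,d\tau\\
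&\phantom{:}=es(G^{(\alpha)}A,\alpha)(z).
\end{split}
\end{equation}
Applied term by term, $FL$ is a bijection
$\wh V^{>-1}\to\wh V^{>0}_{(z)}$, where the index recalls the variable.
The identity $\Gamma(s+1)=s\Gamma(s)$ shows
\begin{equation}\label{4.2}
FL\circ\paa_\tau^{-1}=z\cdot FL .
\end{equation}
We write $\sigma[\omega]:=FL(s[\omega])$. In general this series is
only formal.

\begin{definition}\label{t4.1}
Let $H^{fin}\subset H_0''(f)$ consist of the finite sums of elementary
sections in $H_0''(f)$. The transformed Brieskorn lattice $\HH(f)$,
called $FL(H_0''(f))$ in \cite{BH17}, is the $\C\{z\}$-module generated
by $FL(H^{fin})$. Its completion is $\wh\HH(f):=\C[[z]]\cdot\HH(f)$.
\end{definition}

Theorem \ref{t2.3} (a) gives $H_0''(f)=H^{fin}+V^R$. By theorem
\ref{t2.3} (b) and \eqref{4.2}, $FL(H^{fin})$ is a $\C[z]$-module, and it
contains each $C^\alpha$ with $\alpha\geq R+1$. Thus
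\begin{equation}\label{4.3}
\HH(f)=FL(H^{fin})+V^{R+1}_{(z)},\qquad
\wh\HH(f)=FL(H^{fin})+\wh V^{R+1}_{(z)}.
\end{equation}
So $\HH(f)$ is free of rank $\mu(f)$, and $\wh\HH(f)$ is the
$\C[[z]]$-module generated by all $\sigma[\omega]$.

\begin{lemma}\label{t4.2}
(a) If $\omega_1,\dots,\omega_\mu$ represent a basis of
$\Omega^{m+1}_0/df\wedge\Omega^m_0\cong\OO_{\C^{m+1},0}/J(f)$, then
$\sigma[\omega_1],\dots,\sigma[\omega_\mu]$ generate $\wh\HH(f)$.

(b) For $p\in\Z$ and $0<\alpha\leq 1$,
\[
\Gr_V^{m-p+\alpha}\HH(f)
=es\bigl(G(F^p_{St})H^\infty_{e^{-2\pi i\alpha}},\,m-p+\alpha\bigr).
\]
\end{lemma}

{\bf Proof:}
(a) Write any $\omega$ as $\sum a_i\omega_i+df\wedge\eta$ with
$a_i\in\C$. By theorem \ref{t2.3} (b) and \eqref{4.2},
$\sigma[\omega]=\sum a_i\sigma[\omega_i]+z\,\sigma[d\eta]$.
So the $\sigma[\omega_i]$ span $\wh\HH(f)/z\wh\HH(f)$, and Nakayama's
lemma applies.

(b) For $p>m$ both sides vanish. By \eqref{4.3}, the leading terms of
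$\HH(f)$ are the transforms of the leading terms of $H_0''(f)$.
For $p\leq m$ apply \eqref{4.2} and \eqref{4.1} to theorem
\ref{t2.3} (c).
\hfill$\Box$

\bigskip
From now on $\Sigma$ is the right half plane, and
$B^+:=B\cap\{\Ree f>0\}$. A chain $c$ in $B$ with boundary in $B^+$
{\it represents} $u\in\Lambda_\Sigma(f)$ if its class in
$H_{m+1}(B,B^+)\cong\widetilde H_m(B^+)$ is the image of $u$.
The next lemma is classical \cite{Ma74}\cite[ch.\ 11]{AGV88}.

\begin{lemma}\label{t4.3}
Let $\omega$ be a holomorphic $(m+1)$-form near $B$, and let the smooth
chain $c$ represent $u$. For $z\to 0$, $z>0$, there is an asymptotic
expansion
\[
\int_c e^{-f/z}\omega\ \sim\ \langle\sigma[\omega],u\rangle(z)
\]
in the functions $z^\alpha(\log z)^k$.
\end{lemma}

{\bf Proof:}
The integrand is closed. Another choice of $c$ changes the integral
by an integral over a compact chain in $B^+$, which is exponentially
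small. So we may assume that $\paa c$ is a cycle $u(t)$ in $X_t$
for a small $t>0$. For fixed $z$ write $e^{-f/z}\omega=d\eta$ near
$B$. Stokes' theorem and theorem \ref{t2.3} (b) give
\[
\int_c e^{-f/z}\omega=\int_{u(t)}\eta
=\int_0^t e^{-\tau/z}\,\langle s[\omega],u\rangle(\tau)\,d\tau .
\]
For any $K>0$, split $\langle s[\omega],u\rangle$ into its terms with
exponents $\leq K$ and a remainder $O(\tau^K)$. The remainder
contributes $O(z^{K+1})$. For the finitely many other terms, replacing
$t$ by $\infty$ causes an exponentially small error and produces the
integrals \eqref{4.1}.
\hfill$\Box$

\section{Thom-Sebastiani formulas}\label{s5}

\noindent
The TEZP-structure of $f$ is the tuple
\[
TEZP(f):=\bigl(H^\infty_\Z,\,L^{nor},\,V^{mod}_{(z)},\,P,\,\HH(f)\bigr)
\]
of weight $m+1$ \cite[(6.25)]{BH17}. Tensor products are taken entry by
entry, over $\C\{z\}$ for the third and the fifth entry, and weights add.
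By the dual of $\Psi$ we identify the cohomology bundle of $h=f+g$
with the tensor product of those of $f$ and $g$. Then
$N=N\otimes 1+1\otimes N$, and hence
\begin{equation}\label{5.1}
es(A,\beta)\otimes es(A',\gamma)=es(A\otimes A',\beta+\gamma).
\end{equation}

\begin{theorem}\label{t5.1}
\cite[theorem 6.4]{BH17}
This identification is an isomorphism
\[
TEZP(f+g)\cong TEZP(f)\otimes TEZP(g).
\]
\end{theorem}

{\bf Proof:}
Theorem \ref{t3.3} settles $H^\infty_\Z$, its monodromy and $L^{nor}$.
With \eqref{2.1} it settles $P$, and with \eqref{5.1} it settles
$V^{mod}_{(z)}$. For the last entry we claim that
\begin{equation}\label{5.2}
\sigma[\omega\wedge\omega']=\sigma[\omega]\otimes\sigma[\omega']
\end{equation}
for all germs $\omega\in\Omega^{m+1}_{\C^{m+1},0}$ and
$\omega'\in\Omega^{n+1}_{\C^{n+1},0}$.

Take Milnor balls with $B_f\times B_g\subset B_h$, so small that the
forms are defined near them. Represent $u\in\Lambda_\Sigma(f)$ and
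$u'\in\Lambda_\Sigma(g)$ by relative cycles $c$ in
$B_f\cap Y_\Sigma(f)$ and $c'$ in $B_g\cap Y_\Sigma(g)$.
By \eqref{3.3}, $c\times c'$ represents $\Psi(u\otimes u')$.

These chains can be made smooth. We have $\Ree f\geq 0$ on $c$ and
$\Ree f\geq 3\kappa$ on $\paa c$ for some $\kappa>0$, and likewise for
$g$ and $c'$. Subdivide $c$ and $c'$, and move each simplex linearly to
the affine simplex with the same vertices. If the subdivision is fine
enough, $\Ree f$ and $\Ree g$ change by less than $\kappa$. Then
$\paa c$, $\paa c'$ and $\paa(c\times c')$ stay in $B_f^+$, $B_g^+$ and
$B_h^+$, so the three represented classes are unchanged.

Now Fubini's theorem gives
\[
\int_{c\times c'}e^{-h/z}\,\omega\wedge\omega'
=\int_c e^{-f/z}\omega\cdot\int_{c'}e^{-g/z}\omega'.
\]
Asymptotic expansions are unique and can be multiplied. So by lemma
\ref{t4.3} the two sides of \eqref{5.2} have the same value on each
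class $\Psi(u\otimes u')$. These classes span $Ml(h)$, which proves
\eqref{5.2}.

Finally, choose forms $\omega_i$ for $f$ and $\omega_j'$ for $g$ as in
lemma \ref{t4.2} (a). By \eqref{3.2}, the $\omega_i\wedge\omega_j'$ are
such forms for $h$. So $\wh\HH(h)$ is generated by the series
$\sigma[\omega_i]\otimes\sigma[\omega_j']$, and it equals
$\wh\HH(f)\otimes\wh\HH(g)$. Two $\C\{z\}$-lattices with the same
completion coincide. Hence $\HH(h)=\HH(f)\otimes\HH(g)$.
\hfill$\Box$

\begin{corollary}\label{t5.2}
\cite[corollary 6.5]{BH17}
For $p\in\Z$ and $0<\alpha\leq 1$,
\[
G(F^p_{St})H^\infty_{e^{-2\pi i\alpha}}(f+g)
=\sum G(F^q_{St})H^\infty_{e^{-2\pi i\beta}}(f)\otimes
G(F^r_{St})H^\infty_{e^{-2\pi i\gamma}}(g).
\]
The sum runs over all $q,r\in\Z$ and $\beta,\gamma\in(0,1]$ with
\[
(m-q+\beta)+(n-r+\gamma)=m+n+1-p+\alpha .
\]
That is, either $\beta+\gamma=\alpha$ and $q+r=p-1$, or
$\beta+\gamma=\alpha+1$ and $q+r=p$.
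\end{corollary}

{\bf Proof:}
The leading terms of $\HH(f)$ span a finitely generated, torsion free,
graded $\C[z]$-module $\bigoplus_\rho\Gr_V^\rho\HH(f)$. Choose a
homogeneous basis $e_i$ of it, and elements $\sigma_i\in\HH(f)$ with
leading terms $e_i$. By successive approximation the $\sigma_i$ generate
$\wh\HH(f)$. Choose $e_j'$ and $\sigma_j'$ for $g$ in the same way.

By theorem \ref{t5.1}, each element of $\HH(h)$ has the form
$\sum a_{ij}(z)\,\sigma_i\otimes\sigma_j'$ with $a_{ij}\in\C[[z]]$.
The $e_i\otimes e_j'$ are linearly independent over $\C[z]$, so the
leading terms of the summands cannot cancel. Therefore
\[
\Gr_V^\rho\HH(h)=\sum_{\rho_1+\rho_2=\rho}
\Gr_V^{\rho_1}\HH(f)\otimes\Gr_V^{\rho_2}\HH(g).
\]
Put $\rho=m+n+1-p+\alpha$, $\rho_1=m-q+\beta$ and $\rho_2=n-r+\gamma$,
and apply lemma \ref{t4.2} (b) and \eqref{5.1}.
\hfill$\Box$

\begin{remarks}\label{t5.3}
(i) $\Psi$ is the classical join map, so theorem \ref{t5.1} is about
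the same identification as \cite{BH17}. Indeed, the flow in the proof
of lemma \ref{t3.2} shows that $B_f\cap\{\Ree f\geq 0\}$ is a cone, and
likewise for $g$. Hence $c\times c'$ represents $\Psi(u\otimes u')$
whenever $c$ and $c'$ represent $u$ and $u'$ and lie in these cones.
Take the chains swept out by $u(\tau)$ and $u'(\tau)$ for
$0\leq\tau\leq t$. The part of $c\times c'$ with $h\leq t$ represents
the same class, and its boundary is the join
$\bigcup_\tau u(\tau)\times u'(t-\tau)$ of \cite[I.2.7]{AGV88}.
Another orientation convention for joins changes $\Psi$ by a global
sign, which affects none of the statements.

\medskip
(ii) The statement of theorem \ref{t3.3} is due to Sebastiani and Thom
\cite{ST71} and, for the Seifert form, to Deligne
(see \cite[I.2.7]{AGV88}) and Sakamoto \cite{Sak74}; see also
\cite{KN77}. Our sign calculation is a local form of the rule for linking
numbers of joins. Half planes and the K\"unneth formula
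appear in \cite{Ph85} and \cite{Mas01}. In \cite[lemma 1.2]{Mas01}
bijectivity comes from a stratified deformation of a half plane to a
quadrant. That is the step which the determinant replaces.
The cone structure in the proof of lemma \ref{t3.2} is the case of an
isolated singularity of \cite[theorem 1]{CSS09}.

\medskip
(iii) Applying Fubini's theorem to the oscillating integrals of a sum is
the method of \cite{Va81} and \cite{Ph85}; see also
\cite[ch.\ 13]{AGV88}. The map $\omega\otimes\omega'\mapsto
\omega\wedge\omega'$ on Brieskorn lattices was shown to be an
isomorphism in \cite[lemma (8.7)]{SS85}, and reducing such a statement
to the Jacobi algebra is a standard device. Formula \eqref{4.1} is
\cite[proposition 7.7]{He03} and \cite[theorem 5.2 (a)]{BH17}.

\medskip
(iv) The proof needs isolated singularities, through the unimodularity
of $L$, and it says nothing about homotopy types. For filtered
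$\mathcal D$-modules and mixed Hodge modules there are far more general
theorems, with correspondingly heavier proofs \cite{MSS20}\cite{SaM26}.
There the twist appears as a Beta function of the nilpotent parts of the
monodromies, see \cite[remarks 1.6 (iii)]{MSS20}.
\end{remarks}

\end{document}
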